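\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Analysis of Random Deletion in Regular Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a regular matroid with $m$ elements and minimum circuit size $g$. Chandrasekaran, Chekuri, and Zhu proved that keeping each element independently with probability $m^{-40/g}$ leaves an independent set with probability at least $1-m^{-5}$. We give a two-page proof of this theorem, with the same constants. It has two steps:
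\begin{itemize}
\item We construct a \emph{direct sum} $N$ of graphic matroids, cographic matroids, and matroids of nullity at most five. Every set that is dependent in $M$ is dependent in $N$, and every circuit of $N$ has at least $g/4$ elements.
\item We take a union bound over the circuits of $N$, using the classical counts of short cycles and small cuts in graphs.
\end{itemize}
The proof uses no decomposition tree, $\Delta$--$Y$ transformation, or certificates. The same construction gives their conditional nullity bound and the $m^{O(\alpha)}$ bound on the number of circuits of size at most $\alpha g$. A separate one-page argument shows that Seymour's decomposition theorem can be avoided altogether if $40$ is replaced by a larger constant.
\end{abstract}

\section{Introduction}

A graph has few near-minimum cuts and few near-shortest cycles. If it has $m$ edges, then $m^{O(\alpha)}$ cuts are within a factor $\alpha$ of the minimum, by a theorem of Karger~\cite{Kar93,KS96}. Subramanian~\cite{Sub95} proved the corresponding bound for cycles. These results count the short circuits of cographic and graphic matroids, respectively. Seymour~\cite{Sey80} showed that all regular matroids are built from these two classes and one further matroid, $R_{10}$, by $1$-, $2$-, and $3$-sums. One therefore expects a similar bound for regular matroids.

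Let $g$ denote the minimum circuit size. Gurjar, Thierauf, and Vishnoi~\cite{GTV21} obtained a polynomial bound for circuits of size below $3g/2$. Gurjar and Vishnoi~\cite{GV21} obtained $m^{O(\alpha^2)}$ for circuits of size at most $\alpha g$. Khanna, Putterman, and Song~\cite{KPS25} conjectured $m^{O(\alpha)}$, with parallel basis finding in mind. Chandrasekaran, Chekuri, and Zhu~\cite{CCZ26} proved the conjecture by analyzing Algorithm~\ref{alg}. Independently, Streit~\cite{Str26} proved the sharper bound $(Km)^{2\alpha}$ for an absolute constant $K$.

\begin{algorithm}[ht]
\caption{Random deletion~\cite{CCZ26}, for a matroid on $m$ elements with minimum circuit size $g$}\label{alg}
\begin{enumerate}[leftmargin=2em,itemsep=0pt]
\item Keep each element independently with probability $m^{-40/g}$.
\item Output the set $R$ of kept elements.
\end{enumerate}
\end{algorithm}

Both proofs follow a circuit through a decomposition tree. They refine the tree so that its cographic nodes have a special form, project the circuit onto the nodes, and encode subtrees as weights in modified graphs. We show that the analysis of Algorithm~\ref{alg} needs none of these steps.

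\subsection{Our Results}

Our purpose is a short proof of the main theorem of~\cite{CCZ26}.

\begin{theorem}[{\cite[Theorem 1]{CCZ26}}]\label{thm:main}
For every regular matroid with $m\ge 2$ elements and minimum circuit size $g$, the output of Algorithm~\ref{alg} is independent with probability at least $1-m^{-5}$.
\end{theorem}

The \emph{nullity} of a set $A$ in $M$ is $\nu_M(A):=|A|-r_M(A)$, and the nullity of $M$ is that of its ground set. Call a binary matroid \emph{basic} if it is graphic, is cographic, or has nullity at most $5$. The last class contains $R_{10}$. We derive Theorem~\ref{thm:main} from the following deterministic statement.

\begin{theorem}\label{thm:compare}
Let $M$ be a regular matroid on $E$ in which every circuit has at least $g$ elements. There is a direct sum $N$ of basic matroids, also on $E$, such that
\begin{enumerate}[itemsep=0pt]
\item every set that is dependent in $M$ is dependent in $N$, and
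\item every circuit of $N$ has at least $g/4$ elements.
\end{enumerate}
\end{theorem}

The other theorem of~\cite{CCZ26} and the counting bound follow from Theorem~\ref{thm:compare} in a few more lines.

\begin{theorem}[{\cite[Theorem 2]{CCZ26}}]\label{thm:nullity}
Let $M$, $m$, and $g$ be as in Theorem~\ref{thm:main}, let $\alpha\ge1$, and let $C$ be a set of at most $\alpha g$ elements. The output $R$ of Algorithm~\ref{alg} contains $C$ with probability at least $m^{-40\alpha}$. Conditioned on this event, $\nu_M(R)=O(\alpha\log(\alpha+2))$ with probability at least $1-m^{-2}$.
\end{theorem}

\begin{corollary}[\cite{CCZ26,Str26}]\label{cor:count}
In the same setting, $M$ has $m^{O(\alpha)}$ circuits of size at most $\alpha g$.
\end{corollary}

We do not recover Streit's exponent $2\alpha$. Finally, Section~\ref{sec:free} gives a second argument that uses neither Seymour's theorem nor any result about graphs. It proves Theorem~\ref{thm:main} only with $2^{23}$ in place of $40$, and the rest of the paper does not depend on it.

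\subsection{Overview of Techniques and AI Disclosure}

\paragraph{Peeling with a Steiner set.}
Seymour's theorem provides a set $B$ that induces a basic matroid and meets the rest of $M$ in a subspace of dimension at most two. Let $Q\subseteq B$ be a lightest set spanning that subspace. In a graph, $Q$ would be a Steiner tree on at most three terminals. Contracting $Q$ disconnects $B\setminus Q$ from the rest of the matroid. By the minimality of $Q$, each circuit inside $B$ keeps a quarter of its weight in this contraction. We make $(M|B)/Q$ a summand of $N$, delete its elements from $M$, and repeat.

Only $Q$ remains of $B$, and it stands in for every way that a circuit can pass through $B$. What we recurse on is a \emph{restriction} of $M$. It is automatically regular and has no new circuits, so we need no gadget, and the factor $4$ is lost only once.

\paragraph{Other related work.}
The existence of the set $B$ (Lemma~\ref{lem:leaf}) is not new. It is a variant of Truemper's form of Seymour's theorem~\cite[Chapter 11]{Tru92}, on which the induction of~\cite{GTV21} is based. We include a proof from Seymour's original statements. Lightest completions inside one side of a sum are used in~\cite{GTV21,GV21,CCZ26,Str26}, where they are chosen for each boundary element separately and then replaced by weights. We choose them jointly and leave them in the matroid. Dinitz and Kortsarz~\cite{DK14} also compare a regular matroid with a direct sum of simpler pieces. They do so for the matroid secretary problem, where the quantity to preserve is the maximum weight of a basis.

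In Section~\ref{sec:free}, the passage from a shattered set to a Venn diagram is Assouad's duality argument~\cite{Ass83}. Raising the minimum circuit size by a constant factor in each round is an idea from~\cite{KPS25}.

\paragraph{AI Disclosure.}
The proofs and text of this paper were produced by an AI system. They have not been refereed or formally verified.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and states the classical results behind Theorem~\ref{thm:main}. Section~\ref{sec:compare} proves Theorem~\ref{thm:compare}, and Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:nullity} treats Theorem~\ref{thm:nullity} and Corollary~\ref{cor:count}. Section~\ref{sec:free} contains the decomposition-free argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Binary Matroids}

We follow Oxley~\cite{Oxl11} for standard terminology. Regular matroids are binary, and their minors and duals are regular. We view a binary matroid $M$ as a family of vectors over $\F_2$ indexed by $E$. For $A\subseteq E$, let $\spn{A}$ be the span of the vectors in $A$, and let $\sigma(A)$ be their sum.

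A \emph{cycle} is a set $C$ with $\sigma(C)=0$. The cycles are the disjoint unions of circuits. They are closed under symmetric difference and determine the matroid. A set $A$ contains exactly $2^{\nu_M(A)}$ cycles. For $F\subseteq E$, we write $M.F$ for the contraction $M/(E\setminus F)$. Its cycles are the sets $C\cap F$, where $C$ is a cycle of $M$.

Distinct elements $e,f$ are \emph{in series} if every cycle contains both or neither. In that case the cycles of $M$ arise from those of $M/f$ by adding $f$ to each cycle through $e$, and we call $M$ a \emph{subdivision} of $M/f$.

\begin{definition}[Boundary]
The \emph{boundary} of $B\subseteq E$ is the subspace $\partial B:=\spn{B}\cap\spn{E\setminus B}$. For a subspace $H$, we write $B\cup H$ for the matroid obtained from $M|B$ by adding each vector of $H$ as a new element.
\end{definition}

Note that $|H|=2^{\dim H}$. Adding or removing zero vectors and repeated vectors does not affect regularity.

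\subsection{Graphic and Cographic Matroids}

Basic matroids are closed under minors. They are also closed under subdivision: this subdivides an edge in the graphic case, doubles an edge in the cographic case, and never changes the nullity.

\begin{theorem}[Karger~\cite{Kar93,KS96}, Subramanian~\cite{Sub95}]\label{thm:graphs}
Consider a graphic or cographic matroid with $n$ elements in which every circuit has size at least $\gamma>0$. For each integer $j\ge2$, at most $(2n)^j$ circuits have size at most $j\gamma/2$.
\end{theorem}

In the cographic case, Karger's bound is $|V|^j$ for a connected graph with vertex set $V$. We may take the graph to be connected, and then $|V|\le n+1\le 2n$.

\subsection{Seymour's Decomposition Theorem}

We use a single step of the decomposition, in the following form.

\begin{theorem}[Seymour~\cite{Sey80}]\label{thm:seymour}
Let $L$ be a regular matroid that is not graphic, cographic, or isomorphic to $R_{10}$. Its ground set has a partition $(X,Y)$ for which $H:=\spn{X}\cap\spn{Y}$ satisfies the following.
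\begin{enumerate}[itemsep=0pt]
\item $\dim H\le2$.
\item Both $X$ and $Y$ have at least $1$, $2$, or $6$ elements, according as $\dim H$ is $0$, $1$, or $2$.
\item Both $X\cup H$ and $Y\cup H$ are regular.
\end{enumerate}
\end{theorem}

In the usual language, if $L$ is not $3$-connected, then $(X,Y)$ is a $1$- or $2$-separation. If $L$ is $3$-connected, then it has an $R_{12}$ minor, and hence an exact $3$-separation with at least six elements on each side~\cite[(7.4), (14.2), (9.2)]{Sey80}. Apart from the zero vector, $X\cup H$ and $Y\cup H$ are the two parts of the resulting $1$-, $2$-, or $3$-sum. These parts are isomorphic to minors of $L$; see~\cite[(4.1)]{Sey80} for $3$-sums, and also~\cite[Section 9.3 and Chapter 13]{Oxl11}.

\section{Comparison with a Direct Sum}\label{sec:compare}

We first find a basic restriction with a small boundary. We then peel one summand of $N$ off this restriction.

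\subsection{Finding a Basic Leaf}

\begin{lemma}\label{lem:leaf}
Every nonempty regular matroid $M$ has a set $B$ such that $\dim\partial B\le2$, $|B|\ge|\partial B|$, and $M|B$ is basic.
\end{lemma}

\begin{proof}
Call $B\subseteq E$ a \emph{branch} if $\dim\partial B\le2$, $|B|\ge|\partial B|$, and $B\cup\partial B$ is regular. The set $E$ is a branch, since $\partial E=\{0\}$. Let $B$ be an inclusion-wise minimal branch. Let $T$ consist of the nonzero vectors of $\partial B$ that do not already occur in $B$, and let $L$ be the regular matroid on $B\cup T$. It suffices to show that $L$ is basic. Suppose not, and take $X$, $Y$, and $H$ from Theorem~\ref{thm:seymour}.

Mark one copy in $L$ of each nonzero vector of $\partial B$. There are zero, one, or three marked elements, and in the last case any two of them span $\partial B$. Name the sides so that $X$ has at least half of the marked elements. Then
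\[
\partial B\subseteq\spn{X},\qquad |Y\cap T|\le1,\qquad Y\cap T\subseteq H .
\]
We show that $B':=Y\setminus T$ is a branch properly contained in $B$, which contradicts minimality.

\emph{The boundary of $B'$ lies in $H$.} Let $v\in\partial B'$. Write $v=a+b$ with $a\in\spn{E\setminus B}$ and $b\in\spn{B\setminus B'}\subseteq\spn{X}$. Then $a=v+b$ also lies in $\spn{B}$, so $a\in\partial B\subseteq\spn{X}$. Hence $v\in\spn{X}\cap\spn{Y}=H$. It follows that $\dim\partial B'\le2$ and that $B'\cup\partial B'$ is regular, being a restriction of $Y\cup H$.

\emph{We have $|B'|\ge|\partial B'|$.} The size bounds in Theorem~\ref{thm:seymour} give $|B'|\ge|H|$, unless $Y\cap T=\{t\}$, $H=\{0,t\}$, and $|Y|=2$. In that case $B'$ is a single vector. It differs from $t$ by the choice of $T$, so $\partial B'=\{0\}$.

\emph{We have $B'\ne B$.} Otherwise $X\subseteq T\subseteq\spn{B}\subseteq\spn{Y}$. Then $X$ consists of distinct nonzero vectors of $H$, whereas $|X|\ge|H|$.
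\end{proof}

\subsection{Peeling off a Basic Matroid}

The next lemma is the heart of the proof. It allows weights only so that we can merge elements in series. For weights $w$, we write $w(A):=\sum_{e\in A}w(e)$.

\begin{lemma}\label{lem:peel}
Let $M$ be a nonempty regular matroid on $E$ with positive weights $w$, in which every nonempty cycle has weight at least $g$. There is a nonempty set $F\subseteq E$ such that $M.F$ is basic and every nonempty cycle of $M.F$ has weight at least $g/4$.
\end{lemma}

\begin{proof}
We use induction on $|E|$. Suppose that $e$ and $f$ are in series. Contract $f$ and add its weight to that of $e$, which preserves the weight of every cycle. Take the set $F$ given by induction, and add $f$ to it if it contains $e$. This at most subdivides the resulting basic matroid, again preserving cycle weights. So we may assume that no two elements are in series.

Take $B$ from Lemma~\ref{lem:leaf}. Let $u_1,u_2$ be a basis of $\partial B$, padded with zero vectors if $\dim\partial B<2$. Among all pairs $P_1,P_2\subseteq B$ with $\sigma(P_1)=u_1$ and $\sigma(P_2)=u_2$, choose one that minimizes the weight of $Q:=P_1\cup P_2$. Set $F:=B\setminus Q$, and split $Q$ into the classes
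\[
Q_1:=P_1\setminus P_2,\qquad Q_2:=P_2\setminus P_1,\qquad Q_3:=P_1\cap P_2 .
\]

\emph{Cycles inside $B$.} Let $D\subseteq B$ be a cycle. The three pairs
\[
(P_1\sd D,\;P_2),\qquad (P_1,\;P_2\sd D),\qquad (P_1\sd D,\;P_2\sd D)
\]
have the same sums as $(P_1,P_2)$. The union of the $i$-th pair is obtained from $Q$ by adding $D\setminus Q$ and removing $D\cap Q_i$. By minimality, $w(D\cap Q_i)\le w(D\setminus Q)$ for $i=1,2,3$. Therefore
\begin{equation}\label{eq:quarter}
w(D\setminus Q)\ge w(D)/4 .
\end{equation}
In particular, $Q$ is independent.

\emph{Cycles of $M.F$.} Let $C$ be any cycle of $M$. The vector $\sigma(C\cap B)=\sigma(C\setminus B)$ lies in $\partial B$. So it equals $\sigma(P)$ for some $P\in\{\emptyset,\,P_1,\,P_2,\,P_1\sd P_2\}$, and
\begin{equation}\label{eq:close}
D:=(C\cap B)\sd P \quad\text{is a cycle inside $B$ with}\quad D\setminus Q=C\cap F .
\end{equation}
Thus the cycles of $M.F$ are exactly the sets $D\setminus Q$ for cycles $D\subseteq B$. This means that $M.F=(M|B)/Q$, which is basic. By~\eqref{eq:quarter}, its nonempty cycles have weight at least $g/4$.

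\emph{The set $F$ is nonempty.} Suppose that $B=Q$. Then $B$ is independent, so $D=\emptyset$ in~\eqref{eq:close}. Hence every cycle of $M$ meets $B$ in a union of classes. Independence also gives $P_i=\emptyset$ whenever $u_i=0$, so at most $|\partial B|-1$ classes are nonempty. Since $|B|\ge|\partial B|$, some class has two elements. These are in series, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compare}}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We use induction on $|E|$; the empty matroid is trivial. Take $F$ from Lemma~\ref{lem:peel} with unit weights. The restriction $M|(E\setminus F)$ is regular, and its circuits have at least $g$ elements. Let $N'$ be the direct sum that induction gives for this restriction, and set $N:=(M.F)\oplus N'$. Every circuit of $N$ has at least $g/4$ elements.

Let $C$ be a circuit of $M$. If $C$ avoids $F$, then it is dependent in $N'$. Otherwise $C\cap F$ is a nonempty cycle of $M.F$. In both cases $C$ is dependent in $N$.
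\end{proof}

\section{Independence after Random Deletion}\label{sec:main}

It remains to take a union bound in $N$.

\begin{lemma}\label{lem:sum}
Let $N$ be a direct sum of basic matroids, with $m\ge2$ elements in total, in which every circuit has size at least $\gamma>0$. For every $c\ge8$,
\[
\sum_{D\text{ circuit of }N} m^{-c|D|/\gamma}\le m^{5-c}.
\]
\end{lemma}

\begin{proof}
If $m=2$, there are at most three terms, each at most $m^{-c}$. Assume $m\ge3$, and let $j\ge2$ be an integer. A summand with $n\ge1$ elements has at most $(2n)^j$ circuits of size at most $j\gamma/2$. This is Theorem~\ref{thm:graphs} if the summand is graphic or cographic. Otherwise it has at most $\min\{2^n,31\}\le(2n)^2$ circuits in all. Adding over the summands, $N$ has at most $(2m)^j$ such circuits.

Group the circuits according to the integer $j\ge2$ with $j\gamma/2\le|D|<(j+1)\gamma/2$. The sum is then at most
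\[
\sum_{j\ge2}(2m)^{j+1}m^{-cj/2}=\frac{8m^{3-c}}{1-2m^{1-c/2}}\le\frac{8m^{3-c}}{1-2/27}\le 9m^{3-c}\le m^{5-c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N$ from Theorem~\ref{thm:compare}, and let $\gamma:=g/4$. If $R$ is dependent in $M$, then it contains a circuit $D$ of $N$. A fixed $D$ lies in $R$ with probability $m^{-40|D|/g}=m^{-10|D|/\gamma}$. Lemma~\ref{lem:sum} with $c=10$ bounds the sum of these probabilities by $m^{-5}$.
\end{proof}

\section{Conditional Nullity and Counting}\label{sec:nullity}

Here we need one more fact about graphs, due to Erd\H{o}s and P\'osa~\cite{EP62}. A graph with $n$ edges whose graphic matroid has nullity $s\ge1$ contains a circuit of length $O(n\log(s+1)/s)$. The proof in~\cite{CCZ26} goes through an extension of this bound to regular matroids. With Theorem~\ref{thm:compare}, the graph version suffices.

\begin{proof}[Proof of Theorem~\ref{thm:nullity}]
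We have $\Pr[C\subseteq R]=m^{-40|C|/g}\ge m^{-40\alpha}$. Condition on this event. Take $N$ from Theorem~\ref{thm:compare}, and let $\gamma:=g/4$ and $h:=g/20$. Independent sets of $N$ are independent in $M$, so $\nu_M(R)\le\nu_N(R)$.

A circuit $D$ of $N$ with $|D\cap C|<h$ has $|D\setminus C|\ge\frac45|D|$. It therefore lies in $R$ with conditional probability at most $m^{-8|D|/\gamma}$. By Lemma~\ref{lem:sum} with $c=8$, with conditional probability at least $1-m^{-3}$, every circuit of $N$ inside $R$ has at least $h$ elements in $C$.

Suppose that this holds, and let $N':=(N|R).C$. The map $D\mapsto D\cap C$ is a bijection from the cycles of $N|R$ to those of $N'$. So $N'$ has nullity $\nu_N(R)$, and its circuits have size at least $h$. It is a direct sum of basic matroids with $|C|\le20\alpha h$ elements in total. We bound the nullities of its summands.
\begin{itemize}[itemsep=0pt]
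\item A cographic summand with $n$ elements and positive nullity comes from a connected graph with minimum degree at least $h$. Its nullity is less than the number of vertices, which is at most $2n/h$.
\item A summand with $n$ elements and nullity between $1$ and $5$ has $n\ge h$, so its nullity is at most $5n/h$.
\item The graphic summands together form one graphic matroid. If its nullity $s$ is positive, then the Erd\H{o}s--P\'osa bound gives $s/\log(s+1)=O(|C|/h)=O(\alpha)$. Hence $s=O(\alpha\log(\alpha+2))$.
\end{itemize}
The first two kinds contribute at most $5|C|/h\le100\alpha$ in total, and the theorem follows.
\end{proof}

The counting bound is now deduced as in~\cite{CCZ26}.

\begin{proof}[Proof of Corollary~\ref{cor:count}]
No circuit has more than $m$ elements, so we may assume $\alpha\le m$. Let $b=O(\alpha\log(\alpha+2))$ be the bound in Theorem~\ref{thm:nullity}. For each circuit $C$ of size at most $\alpha g$, the event that $C\subseteq R$ and $\nu_M(R)\le b$ has probability at least $m^{-40\alpha}/2$. At most $2^b$ of these events occur simultaneously. So there are at most $2^{b+1}m^{40\alpha}=m^{O(\alpha)}$ such circuits.
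\end{proof}

\section{A Decomposition-Free Argument}\label{sec:free}

We now prove Theorem~\ref{thm:main} with $2^{23}$ in place of $40$, using only the following three facts.
\begin{itemize}[itemsep=0pt]
\item (Tutte~\cite{Tut65}) A regular matroid has a real representation $A$ with the following property. Every $x\in\ker A$ is a nonnegative combination of $\{0,\pm1\}$-vectors in $\ker A$, each of which has a circuit as its support and agrees in sign with $x$ on that support.
\item (Heller~\cite{Hel57}) A simple regular matroid of rank $s$ has at most $s(s+1)/2$ elements.
\item (Sauer~\cite{Sau72}, Shelah~\cite{She72}) Every family of more than $\sum_{i<d}\binom mi$ subsets of an $m$-element set \emph{shatters} some $d$-element set $S$. That is, every subset of $S$ is the intersection of $S$ with a member of the family.
\end{itemize}

\subsection{Circuits Shorter than Twice the Minimum}

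\begin{lemma}\label{lem:trace}
A regular matroid with $n\ge1$ elements in which every circuit has size at least $g$ has nullity $s\le(n/g)^2$.
\end{lemma}

\begin{proof}
Write $x\in\ker A$ as $\sum_i\lambda_iz_i$, as in Tutte's theorem. No cancellation occurs, so $\|x\|_1\ge g\sum_i\lambda_i\ge g\|x\|_\infty$. The orthogonal projection $\Pi$ onto $\ker A$ has trace $s$, so $\Pi_{ee}\ge s/n$ for some $e$. Column $e$ of $\Pi$ is a vector $x\in\ker A$ with $x_e=\|x\|_2^2=\Pi_{ee}$. Hence $g\,\Pi_{ee}\le\|x\|_1\le\sqrt{n\,\Pi_{ee}}$, and so $s/n\le\Pi_{ee}\le n/g^2$.
\end{proof}

\begin{lemma}\label{lem:vc}
Let $m\ge2$, and let $M$ be a regular matroid with at most $m$ elements in which every circuit has size at least $g$. Then at most $m^{2^{21}}$ circuits have size less than $2g$.
\end{lemma}

\begin{proof}
Otherwise these circuits shatter a set $S$ of size $2^{21}$. Label the elements of $S$ bijectively by $\{0,1\}^{21}$. For $i=1,\dots,21$, choose a circuit $C_i$ of size less than $2g$ that meets $S$ in exactly the elements whose $i$-th bit is $1$. Their union $U$ has fewer than $42g$ elements, so $s:=\nu_M(U)<42^2$ by Lemma~\ref{lem:trace}.

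Consider the $2^{21}-1$ elements with nonzero labels. Each lies in some $C_i$, and any two are distinguished by some $C_i$. So in $M|U$ none is a coloop and no two are in series. They therefore form a simple restriction of the dual of $M|U$, which has rank $s$. Heller's theorem gives $2^{21}-1\le s(s+1)/2<42^4/2=1555848$, which is false.
\end{proof}

\subsection{Doubling the Minimum Circuit Size}

Let $M$, $m$, and $g$ be as in Theorem~\ref{thm:main}, and let $c:=2^{23}$. We delete elements in rounds $i=0,\dots,m-1$. In round $i$, each remaining element is kept independently with probability $m^{-c/(2^{i+1}g)}$.

Suppose that all circuits remaining before round $i$ have size at least $2^ig$. By Lemma~\ref{lem:vc}, at most $m^{2^{21}}$ of them have size less than $2^{i+1}g$. Each survives the round with probability at most $m^{-c/2}$. So, except with probability $m^{2^{21}-2^{22}}\le m^{-6}$, all circuits remaining after the round have size at least $2^{i+1}g$.

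Since $2^mg>m$, with probability at least $1-m^{-5}$ no circuit survives all $m$ rounds. The exponents form a geometric series, so the rounds together keep each element independently with probability at least $m^{-c/g}$. Lowering this probability to $m^{-c/g}$ can only make the output more likely to be independent. This proves Theorem~\ref{thm:main} with $2^{23}$ in place of $40$. \qed

\end{document}
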